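# Anomalous Diffusion Mode of the 2D XY Dipole Magnet Beyond One Loop

Claude

*Autonomous unpublished manuscript*

## Abstract

At long wavelengths the magnetization of an ordered easy-plane film with dipolar forces relaxes at the rate $k_y^{z}$ along the ordered moment and $k_x^{3z/4}$ across it. The known value $z=47/27$ is a one-loop result with no small parameter. We replace the dipolar kernel by $|k_y|^{-\sigma}$, so that the film corresponds to $\sigma=1$ and the fixed point is weakly coupled at small $\sigma$. A two-loop calculation gives
$$z=2-\frac{7}{24}\,\sigma+\Big(\frac{517}{13824}-\frac{17}{384}\ln\frac43\Big)\sigma^2+O(\sigma^3),$$
which shows that the one-loop formula is not exact. Extrapolation to the film gives $z\approx1.75$. The calculation rests on a variational principle that expresses the friction through static correlators. At any coupling, this principle and static scaling force the friction to diverge, so that a power-law friction requires $z>5/3$ in the film.

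## I. Introduction

When a broken symmetry acts on space as well as on the order parameter, the Goldstone modes may interact strongly throughout the ordered phase. The symmetry often fixes the static exponents. It says much less about kinetic coefficients, which acquire singularities of their own. The viscosities of a smectic are a well-known example [1].

The two-dimensional XY ferromagnet with dipolar forces is a system of this kind. The dipolar energy stabilizes its long-range order [2], and Kashuba [3] found its exact static exponents, including the anisotropy law $k_x\sim k_y^{4/3}$. Abanov, Kashuba and Pokrovsky [4] found that its longest spin waves are overdamped, with
$$i\omega\sim k_y^{\Delta_y},\qquad i\omega\sim k_x^{\Delta_x},\qquad \Delta_y=z,\quad \Delta_x=3z/4 .$$
They obtained $z=47/27$ from one-loop graphs evaluated in two dimensions. No symmetry protects this number, and the coupling at the fixed point is not small.

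A similar energy, with the kernel $1/k^2$, describes 2D smectics and incompressible flocks. Their statics maps onto the Kardar-Parisi-Zhang (KPZ) equation [5]. Chen, Lee, Maitra and Toner [6] computed the dynamic exponent of the flock in three one-loop schemes and obtained values between 1.55 and 1.75. We know of no calculation of $z$ beyond one loop for either kernel.

Here we carry out such a calculation for the magnet. We keep the space two-dimensional and vary the exponent $\sigma$ of the kernel, as is done for long-range ferromagnets and for the randomly forced Burgers equation [7]. The interaction is marginal at $\sigma=0$, and all two-loop integrals can be done in closed form. The main result is
$$z=2-\frac{7}{24}\,\sigma+\Big(\frac{517}{13824}-\frac{17}{384}\ln\frac43\Big)\sigma^2+O(\sigma^3).\tag{1}$$
We also find the correction-to-scaling exponent to the same order, and a lower bound on the friction that does not use the expansion. We work within renormalized field theory [8]. The coefficients in (1) are exact, whereas the numerical value at $\sigma=1$ is an extrapolation.

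Section II introduces the model and its scaling laws. The stiffness is computed in Section III and the friction in Section IV. Section V gives the exponents, and Section VI relates them to the susceptibility. Appendix A classifies the counterterms. Appendices B and C contain the integrals for the friction.

## II. The Hamiltonian and the scaling laws

Let $\phi$ be the deviation of the spin from the mean magnetization, which points along $y$. After rescaling $x$ and $\phi$, the long-wavelength energy divided by the temperature is [3,4]
$$\mathcal H=\frac12\int d^2x\,\Big[(\partial_y\phi)^2+E\,|\partial_y|^{-\sigma}E\Big],\qquad E=\partial_x\phi+w\,\phi\,\partial_y\phi ,\tag{2}$$
with $\sigma=1$. Here $E$ is the magnetic charge density, and $w=(T^2g/J^3)^{1/4}$, where $J$ and $g$ are the exchange and dipolar constants. As in Section IV of Ref. [4], the overdamped mode obeys
$$\partial_t\phi=-\frac{\delta\mathcal H}{\delta\phi}+\xi,\qquad \langle\xi(\mathbf x,t)\xi(\mathbf x',t')\rangle=2\delta(\mathbf x-\mathbf x')\delta(t-t').\tag{3}$$
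The bare friction has been absorbed in the unit of time.

We write $\mathbf k=(p,q)$, $\int_q=\int dq/2\pi$, $\int_{\mathbf k}=\int d^2k/(2\pi)^2$, and
$$\varepsilon=\frac\sigma2,\quad \alpha=1-\frac\sigma4,\quad \Omega=|q|^{1+\varepsilon},\quad f=\frac{q}{|q|^{\sigma}},\quad r=\frac{p^2+\Omega^2}{|q|^{\sigma}} .\tag{4}$$
The bare static correlator is $1/r$, and the three-leg vertex is $w\sum_i p_if_i$.

For any function $Y(x)$, the transformation
$$\phi(x,y)\to\phi\big(x,y-Y(x)\big)+Y'(x)/w\tag{5}$$
changes $E$ only by a translation and by the term $Y''/w$. For constant $Y'$ it is the rotation symmetry used in Refs. [3,4]. For general $Y$ it is the extended Galilean symmetry of the Burgers equation [9], with $x$ in the role of time. Appendix A shows that, because of (5), only the stiffness $K$ and the friction $\gamma$ are renormalized. These are the coefficients of $\frac12(\partial_y\phi)^2$ in (2) and of $\partial_t\phi$ in (3).

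We regulate the infrared by keeping only modes with $|q|>\mu$, both in $\phi$ and in $E$. This respects (5). Define
$$u_0=\frac{\alpha^2w^2\mu^{-\varepsilon}}{2\pi},\qquad u=u_0K^{-3/2},\qquad \eta_K=\frac{d\ln K}{dl},\qquad \eta_\gamma=\frac{d\ln \gamma}{dl},\tag{6}$$
where $l=\ln(1/\mu)$. The power $K^{-3/2}$ arises when $K$ is removed by rescaling $x$ and $\phi$. The running coupling obeys
$$\frac{du}{dl}=u\Big(\varepsilon-\frac32\eta_K\Big).\tag{7}$$
At the nontrivial fixed point we compare $Kq^2$ with $p^2/|q|^\sigma$ and with $\gamma\omega$. This gives $p\sim q^\zeta$ and $\omega\sim q^z$, where
$$\eta_K=\frac\sigma3,\qquad \zeta=1+\frac\sigma3,\qquad z=2-\frac\sigma3+\eta_\gamma .\tag{8}$$
For $\sigma=1$ the first two relations are Kashuba's. It remains to find $\eta_\gamma$.

The two-loop graphs have three lines with $q_1+q_2+q_3=0$. We use the abbreviations
$$A=\sum_i f_i\Omega_i,\qquad B=\sum_i f_i,\qquad S=\sum_i\Omega_i,\qquad M=|q_1q_2q_3|^{\varepsilon-1}.\tag{9}$$
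Their integrands $X$ are even, symmetric, and homogeneous of degree $-2-2\varepsilon$ in the $q_i$. The domain $|q_i|>\mu$ consists of twelve equivalent sectors, so
$$\int_{q_1}\int_{q_2}X=\frac{12}{(2\pi)^2}\,\frac{\mu^{-2\varepsilon}}{2\varepsilon}\int_1^\infty dc\;X(1,c,-1-c).\tag{10}$$
We shall also need
$$s=\frac{c}{(1+c)^2},\qquad \int_1^\infty s\,\frac{dc}{c}=\frac12,\qquad \int_1^\infty s^2\,\frac{dc}{c}=\frac1{12}.\tag{11}$$

## III. The spin stiffness

The stiffness can be read from the free energy in a background with a uniform gradient. Take
$$\bar\phi=\frac{y\,b'(x)}{w\,b(x)},$$
where $b>0$ varies slowly and is constant at large $|x|$. This describes a strip of width proportional to $b(x)$ whose edges are glued by (5). In the auxiliary-field representation of Appendix A, the background charge $yb''/wb$ appears only in a linear term, so it does not enter the loops.

We pass to expanding coordinates, a device familiar from fluid dynamics [10]:
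$$y=b\tilde y,\qquad dx=b^{1+\varepsilon}d\tau,\qquad \phi-\bar\phi=b^{-\varepsilon/2}\varphi .$$
The energy of the fluctuations again has the form (2), now with
$$E=\dot\varphi+\kappa\varphi+w(\tau)\varphi\,\partial_{\tilde y}\varphi,\qquad \kappa=\alpha\frac{\dot b}{b},\qquad w(\tau)=wb^{\varepsilon/2}.\tag{12}$$
A dot denotes $\partial_\tau$. Note that $\dot w/w=\varepsilon\kappa/2\alpha$.

We impose the cutoff on the wave number conjugate to $\tilde y$. The term $\frac12K(\partial_y\bar\phi)^2$ in the free energy, per unit length in $\tilde y$, then becomes
$$\mathcal F=\int d\tau\,\frac{\kappa^2}{2\alpha^2w^2(\tau)}\,K .\tag{13}$$
The part of $\mathcal F$ of second order in derivatives can always be brought to this form by partial integration, and this defines $K$. Counterterms do not depend on the infrared regulator. Another regulator would therefore multiply $K$ by a finite function of $u$, which leaves the exponents unchanged.

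In the harmonic approximation each mode is an oscillator in the "time" $\tau$, with
$$\tilde\Omega^2=\Omega^2+\kappa^2-\dot\kappa .$$
The shift is already of second order, so we may treat it as locally constant. The zero-point energy $\frac12\int_q\tilde\Omega$ contributes $\int d\tau\,\kappa^2\int_q(4\Omega)^{-1}$ to $\mathcal F$. By (13), this adds $u_0/\varepsilon$ to $K$.

At two loops we join two cubic vertices
$$-\frac{iw}{6}\sum_j f_j(\partial_{\tau_j}+\kappa)\,\varphi_1\varphi_2\varphi_3$$
by three propagators $|q|^\sigma e^{-\tilde\Omega|\tau-\tau'|}/2\tilde\Omega$. Here $\partial_{\tau_j}$ acts on $\varphi_j$. When both derivatives act on one line they produce a contact term, $-\frac14w^2|q_1|^{2-\sigma}\langle|\varphi_2|^2\rangle\langle|\varphi_3|^2\rangle$. It cancels the graph with the quartic vertex. What remains is
$$\mathcal F_2=\frac1{48}\int_{q_1}\int_{q_2}\int_{\tau>\tau'}d\tau\,d\tau'\,\tilde M\,w(\tau)w(\tau')\,[\tilde A-\kappa(\tau)B]\,[\tilde A+\kappa(\tau')B]\,e^{-\tilde S(\tau-\tau')} .\tag{14}$$
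Tildes indicate the replacement $\Omega\to\tilde\Omega$, with $\tilde M=\prod_i|q_i|^\sigma/\tilde\Omega_i$. As a check, put $\sigma=2$ and $\kappa=0$. Then $A=\sum q_i=0$ and (14) vanishes, as the mapping onto the KPZ equation requires.

We expand (14) to second order in derivatives, using
$$\int d\tau\,w^2\dot\kappa=-\frac\varepsilon\alpha\int d\tau\,w^2\kappa^2,\qquad \int d\tau\,w\ddot w=-\frac{\varepsilon^2}{4\alpha^2}\int d\tau\,w^2\kappa^2 .$$
The second-order part is $\frac1{48}\int d\tau\,w^2\kappa^2\int_{q_1}\int_{q_2}\mathcal I$, where
$$\mathcal I=M\Big\{\Big(1+\frac\varepsilon\alpha\Big)\Big[\frac AS\sum_i\frac{f_i}{\Omega_i}-\frac{A^2}{2S}\sum_i\frac1{\Omega_i^2}-\frac{A^2}{2S^2}\sum_i\frac1{\Omega_i}\Big]-\frac{B^2}{S}+\frac\varepsilon\alpha\frac{AB}{S^2}-\frac{\varepsilon^2A^2}{4\alpha^2S^3}\Big\}.\tag{15}$$
Equations (10) and (13) now give, for general $\sigma$,
$$K=1+\frac{u_0}{\varepsilon}+\frac{u_0^2}{4\alpha^2\varepsilon}\int_1^\infty dc\;\mathcal I+O(u_0^3).\tag{16}$$

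At large $c$ we have $A\simeq-2\alpha c^{1-\varepsilon}$, $S\simeq2c^{1+\varepsilon}$ and $M\simeq c^{2\varepsilon-2}$. Hence
$$\mathcal I=-\Big(1+\frac\varepsilon\alpha\Big)\alpha^2c^{-1-\varepsilon}+O\big(c^{-2+O(\varepsilon)}\big).$$
We integrate the first term exactly and set $\varepsilon=0$ in the remainder. At $\varepsilon=0$ we have $A=-2c$, $B=0$ and $S=2(1+c)$, so that
$$c\,\mathcal I=-1+\tfrac12s-\tfrac32s^2 .$$
By (11), the remainder integrates to $1/8$. Thus $\int dc\,\mathcal I=-\alpha^2/\varepsilon-7/8+O(\varepsilon)$, and
$$K=1+\frac{u_0}{\varepsilon}-u_0^2\Big[\frac1{4\varepsilon^2}+\frac7{32\varepsilon}+O(1)\Big]+O(u_0^3).\tag{17}$$

## IV. The friction of the diffusion mode

Write $\phi=\theta(t)+v$, where $\theta$ is uniform and $v$ contains the modes with $|q|>\mu$. The fluctuations exert on $\theta$ the torque $-F$, where $F=\partial_\theta\mathcal H$. Its equilibrium average vanishes by symmetry. Linear response to a slow change of $\theta$ gives
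$$\gamma=1+\frac1{\mathcal A}\int_0^\infty dt\,\langle F(t)F(0)\rangle=1+\frac1{\mathcal A}\langle F(-\mathcal L)^{-1}F\rangle .\tag{18}$$
Here $\mathcal A$ is the area and $\mathcal L$ is the generator of (3) for $v$ at fixed $\theta$.

The generator is symmetric in the Gibbs measure, and $\langle\Phi(-\mathcal L)\Phi\rangle=\int d^2x\,\langle(\delta\Phi/\delta v)^2\rangle$ for any functional $\Phi[v]$. Also, $\langle F\Phi\rangle=-\partial_\theta\langle\Phi\rangle$. Completing the square, and using the freedom to reverse the sign of $\Phi$, we obtain
$$\gamma-1=\frac1{\mathcal A}\sup_\Phi\Big[2\,\partial_\theta\langle\Phi\rangle-\int d^2x\,\Big\langle\Big(\frac{\delta\Phi}{\delta v}\Big)^2\Big\rangle\Big].\tag{19}$$
Principles of this type are standard for reversible diffusions [11], and they also identify the friction with an optimal transport metric [12].

In our problem the first term is fixed by symmetry. The angle $\theta$ enters $\mathcal H$ only through $\partial_x\to\partial_x+w\theta\,\partial_y$. On every static correlator, therefore,
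$$\partial_\theta=w\,\mathcal S,\qquad \mathcal S=\sum_iq_i\,\frac{\partial}{\partial p_i}.\tag{20}$$

First take $\Phi=\frac12\int_{\mathbf k}\Phi_2|v_{\mathbf k}|^2$, and let $C(\mathbf k)$ be the exact static correlator. The bracket in (19), per unit area, equals $\int_{\mathbf k}(w\Phi_2\,\mathcal SC-\Phi_2^2C)$. It is largest at $\Phi_2=\frac12w\,\mathcal S\ln C$. At any coupling, then,
$$\gamma\ \ge\ 1+w^2\int_{\mathbf k}\big(q\,\partial_p\sqrt C\,\big)^2 .\tag{21}$$
This is the infinitesimal form of Gelbrich's bound in optimal transport [13].

To go further, expand $\Phi$ in monomials that are Wick-ordered with respect to $C$. The connected $n$-point function is $O(w^{n-2})$. By (20), the optimal kernel of degree $n$ is $O(w^{n-1})$, and it first contributes to $\gamma$ at order $w^{2n-2}$. Through order $w^4$ we therefore need only one more term, $\frac16\int\Phi_3v_1v_2v_3$. To this order it adds to the bracket
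$$\int_{\mathbf k_1}\int_{\mathbf k_2}\Big\{\frac{\Phi_3}{3}\Big[w\,\mathcal SC^{(3)}-C^{(3)}\sum_i\Phi_2(\mathbf k_i)\Big]-\frac{\Phi_3^2}{6}\,\frac{r_1+r_2+r_3}{r_1r_2r_3}\Big\},\tag{22}$$
where $C^{(3)}=-w\sum_ip_if_i/(r_1r_2r_3)$. The shift of the optimal $\Phi_2$ caused by (22) affects $\gamma$ only at order $w^6$.

Since $\mathcal Sr=2pf$, the square bracket in (22) equals $-w^2W/(r_1r_2r_3)$, with
$$W=\sum_iq_if_i-\Big(\sum_ip_if_i\Big)\Big(\sum_j\frac{p_jf_j}{r_j}\Big).\tag{23}$$
Maximizing over $\Phi_3$, we find
$$\gamma=1+w^2\int_{\mathbf k}\big(q\,\partial_p\sqrt C\,\big)^2+\frac{w^4}{6}\int_{\mathbf k_1}\int_{\mathbf k_2}\frac{W^2}{r_1r_2r_3\,(r_1+r_2+r_3)}+O(w^6).\tag{24}$$
All dynamic two-loop graphs have thus been reduced to a static self-energy insertion and one positive integral.

With $C=1/r$, the first integral in (24) is
$$w^2\int_{\mathbf k}\frac{p^2f^2}{r^3}=\frac{w^2}{16}\int_q|q|^{-1-\varepsilon}=\frac{u_0}{8\alpha^2\varepsilon}.$$
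Using (10) for the terms of order $w^4$, we write
$$\gamma=1+\frac{u_0}{8\alpha^2\varepsilon}+\frac{u_0^2}{2\alpha^4\varepsilon}\int_1^\infty dc\,(\mathcal T+\mathcal J)+O(u_0^3).\tag{25}$$
The function $\mathcal T$ comes from the self-energy insertion and $\mathcal J$ from the last term of (24). Appendices B and C give
$$\int_1^\infty dc\,\mathcal T=-\frac{3\alpha^2}{16\varepsilon}-\frac{7}{96\varepsilon}+\frac{19}{128}+O(\varepsilon),\tag{26}$$
$$\int_1^\infty dc\,\mathcal J=\frac1{64\varepsilon}+\frac7{96\varepsilon}-\frac{83}{1536}-\frac{51}{128}\ln\frac43+O(\varepsilon).\tag{27}$$
The terms $\mp7/96\varepsilon$ describe the tilting of short waves by a long one. They are computed independently, and they cancel, as rotation symmetry demands.

## V. Renormalization of the diffusion mode

We apply $d/dl=\varepsilon u_0\,\partial/\partial u_0$ to the logarithms of (17) and (25), and substitute $u_0=u+3u^2/2\varepsilon+\dots$ from (6). All poles cancel, which checks the double poles of both calculations. The result is
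$$\eta_K=u-\frac7{16}u^2+\dots,\qquad \eta_\gamma=\frac{u}{8\alpha^2}+\Big(\frac{145}{1536}-\frac{51}{128}\ln\frac43\Big)u^2+\dots\tag{28}$$
The omitted terms are $O(\varepsilon u^2,u^3)$.

The one-loop terms of (28) are exact in $\sigma$. Keeping only these, we get
$$z_{\rm 1\,loop}=2-\frac\sigma3+\frac{2\sigma}{3(4-\sigma)^2}.\tag{29}$$
At $\sigma=1$ this equals $47/27$, in agreement with Ref. [4].

At two loops the condition $\eta_K=\sigma/3$ gives $u^*=\sigma/3+7\sigma^2/144+O(\sigma^3)$. Hence
$$\eta_\gamma=\frac{2\sigma}{3(4-\sigma)^2}\Big[1+\Big(\frac{229}{576}-\frac{17}{16}\ln\frac43\Big)\sigma+O(\sigma^2)\Big].\tag{30}$$
Inserting (30) into (8) and expanding, we arrive at (1). The coefficient of $\sigma$ in the bracket is $0.0919$. It is nonzero, so (29) fails at order $\sigma^2$, and the dynamic exponent is not protected in the way the static ones are.

Linearizing (7) shows that the fixed point is stable. The coupling approaches it as $\mu^{\omega_1}$, with
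$$\omega_1=\frac32u^*\eta_K'(u^*)=\frac\sigma2-\frac{7}{96}\sigma^2+O(\sigma^3).\tag{31}$$

To estimate $z$ for the film we assume that this fixed point continues to that of Ref. [3] at $\sigma=1$. Three ways of using the series give the following values.

| Form used | $\Delta_y=z$ | $\Delta_x=3z/4$ |
|---|---|---|
| Truncated series (1) | 1.733 | 1.300 |
| Eq. (30), one-loop factor kept whole | 1.748 | 1.311 |
| [1/1] Padé approximant of $\eta_\gamma$ | 1.769 | 1.327 |

We take $\Delta_y=1.75\pm0.02$ and $\Delta_x=1.31\pm0.02$, and (31) gives $\omega_1\approx0.43$. The uncertainties indicate the spread of the table and are not bounds. The interval contains $47/27=1.741$, so the calculation supports that number as an approximation and supplies a measure of its accuracy.

Inequality (21) gives a statement about the film that needs no extrapolation. Let $q_*$ be the wave number below which static scaling [3] holds. For $\mu\ll|q|\ll q_*$,
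$$C=|q|^{\eta_K-2}\,\Psi(p/|q|^\zeta).$$
Therefore
$$\int dp\,\big(q\,\partial_p\sqrt C\,\big)^2=|q|^{\eta_K-\zeta}\int d\varrho\,\Big(\frac{d\sqrt\Psi}{d\varrho}\Big)^2 .$$
The last integral is positive because $\Psi$ is not constant, and $\zeta-\eta_K=1$ by (8). It follows that
$$\gamma\ \ge\ {\rm const}\cdot\ln(q_*/\mu).\tag{32}$$
The usual inequality for relaxational dynamics [14] gives only $z\ge2-\eta_K$. Equation (32) shows that conventional dynamics, with a finite friction, is impossible here. If $\gamma$ follows a pure power law, then $\eta_\gamma>0$, and in the film
$$\Delta_y>5/3,\qquad \Delta_x>5/4 .\tag{33}$$

## VI. Susceptibility

A field $h$ along the magnetization adds $\frac12h\int\phi^2$ to $\mathcal H$. Under (5) this changes by a term linear in $\phi$, so $h$ needs no counterterm.

At $\sigma=1$ the field cuts off scaling at $h\sim Kq^2\sim q^{5/3}$. The singular part of the free energy density scales as $q^{1+\zeta}=q^{7/3}$. Differentiating twice in $h$ gives a longitudinal susceptibility $\chi\sim q^{-1}$. Dynamic scaling then yields
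$$\chi(\omega,h)=h^{-3/5}X\big(\omega/h^{3z/5}\big),\qquad \chi(\omega,0)\propto(-i\omega)^{-1/z}.\tag{34}$$
The static power follows from the exponents of Ref. [3] alone. The exponent $3/4$ obtained in Ref. [4] with bare propagators applies before the fixed point is reached.

As $\omega\to0$ at zero field, the magnetization thus lags behind a uniform probe by the angle $\pi/2z\approx51^\circ$. The harmonic theory gives $67.5^\circ$, while (33) places the asymptotic angle below $54^\circ$.

## VII. Conclusion

The dynamic exponent of the ordered dipolar XY magnet has a controlled expansion in the exponent of the kernel, and Eq. (1) gives it through two loops. The correction to the one-loop formula is nonzero but small. An exact value at $\sigma=1$ remains unknown, and the present order does not resolve its difference from $47/27$.

The phase lag in (34) offers a way to measure $z$ without spatial resolution. As noted in Ref. [4], the in-plane anisotropy of the film must be very weak. The small exponent $\omega_1$ also matters in practice: corrections to scaling fall only by a factor of about three per decade in wavelength, so they should be included in any fit.

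## Appendix A. Counterterms

Introducing an auxiliary field $\psi$, we rewrite (2) as
$$\mathcal H=\int d^2x\,\Big[\frac12(\partial_y\phi)^2+i\psi E+\frac12\psi|\partial_y|^\sigma\psi\Big].\tag{A1}$$
The only vertex is $-\frac{i}{2}w\phi^2\partial_y\psi$. At $\sigma=0$ the field $\phi$ is dimensionless, and $\psi$ has dimension one. The poles in $\varepsilon$ are removed by local counterterms of dimension at most two [8].

Every external $\psi$ leg carries a derivative $\partial_y$. Up to total derivatives, the candidates are therefore
$$U_0(\phi),\qquad U_1(\phi)\,\partial_y\psi,\qquad U^{ij}(\phi)\,\partial_i\phi\,\partial_j\phi .$$
Apply (5), translating $\psi$ along with $\phi$. The action (A1) changes by $(i/w)\int Y''\psi$. This is linear in the fields, so the loop part of the generating functional of proper vertices is invariant.

Invariance for constant $Y'$ leaves only $\phi\,\partial_y\psi$, $E\,\partial_y\phi$, $E^2$ and $(\partial_y\phi)^2$. The first two are odd under the symmetry $x\to-x$, $\phi\to-\phi$. The third is excluded by invariance for general $Y$, since $\int E^2$ changes by $(2/w)\int Y''\partial_x\phi$ plus a constant. Only $(\partial_y\phi)^2$ survives.

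The Gibbs measure is stationary for (3), so the dynamic functional has the same static counterterms. With the response field $\hat\phi$, power counting allows two more: $U(\phi)\hat\phi\,\partial_t\phi$ and $U(\phi)\hat\phi^2$. The fluctuation-dissipation theorem ties them together. For constant $Y'$, (5) is also a symmetry of (3), which forces $U$ to be constant. This is the renormalization of $\gamma$.

## Appendix B. The self-energy insertion

Write $C^{-1}=r+\Sigma$. The vertices and the contact-term cancellation of Section III, taken at $\kappa=0$, give
$$\Sigma(p,q_1)=\frac{w^2}{4}\int_{q_2}\frac{|q_2q_3|^\sigma}{\Omega_2\Omega_3}\,{\rm Re}\,P(-ip),\qquad P(m)=\frac{(f_1m+f_2\Omega_2+f_3\Omega_3)^2}{m+\Omega_2+\Omega_3}.\tag{B1}$$
For $p=0$ and $q_1\to0$ this reduces to $q_1^2u_0/\varepsilon$, which confirms the one-loop term of (16).

After a partial integration in $p$, the correction to the first integral in (24) is
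$$w^2\int_{\mathbf k}q^2\,\Sigma\,r^{-3/2}\,\partial_p^2r^{-1/2}=w^2\int_{\mathbf k}|q|^{2+2\sigma}\,\frac{2p^2-\Omega^2}{(p^2+\Omega^2)^4}\,\Sigma .$$
The function $P(-ip)$ is analytic in the upper half-plane. The residue at $p=im$ gives
$$\int\frac{dp}{2\pi}\,\frac{2p^2-m^2}{(p^2+m^2)^4}\,P(-ip)=\frac{m^3P'''-2m^2P''+3mP'-3P}{32m^5}.$$
We set $m=\Omega_1$, symmetrize over the three lines and apply (10). The result is
$$\mathcal T=\frac M{32}\sum_i\frac1{\Omega_i^2}\Big[3f_i^2\Omega_i-\frac{3A^2}{S}-\Omega_i\Big(f_i-\frac AS\Big)^2\Big(3+\frac{4\Omega_i}{S}+\frac{6\Omega_i^2}{S^2}\Big)\Big].\tag{B2}$$

At large $c$,
$$\mathcal T=-\frac{3\alpha^2}{16}\,c^{-1-\varepsilon}-\frac7{32}\,c^{-1-3\varepsilon}+O\big(c^{-2+O(\varepsilon)}\big).$$
The first term comes from $i=1$ and the second from $i=2,3$. Their integrals are the two poles in (26).

In the remainder we put $\varepsilon=0$, where (B2) becomes
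$$32\,c\,\mathcal T=\Big(-\frac{19}2-\frac32s+\frac12s^2\Big)+\Big(-\frac72+13s-\frac{25}2s^2\Big)=-13+\frac{23}2s-12s^2 .$$
The two parentheses correspond to $i=1,2$ and to $i=3$. By (11), the finite part is $\frac1{32}\big(\frac{23}4-1\big)=\frac{19}{128}$. This completes (26).

## Appendix C. The three-mode integral

Equations (10), (24) and (25) give
$$\mathcal J=2\int\frac{dp_1dp_2}{(2\pi)^2}\,\frac{W^2}{r_1r_2r_3(r_1+r_2+r_3)}.\tag{C1}$$

**The poles.** At large $c$, line 1 is soft and $\mathbf k_2\simeq-\mathbf k_3=(p,q)$. Then
$$W\simeq2qf\,\frac{\Omega^2-p^2}{\Omega^2+p^2}-2pf\,\frac{p_1f_1}{r_1}.$$
The cross term in $W^2$ is odd in $p_1$. For the other two terms we use
$$\int\frac{dp}{2\pi}\frac{(1-p^2)^2}{(1+p^2)^5}=\frac7{64},\qquad \int\frac{dp}{2\pi}\frac{p^2}{(1+p^2)^3}=\frac1{16},$$
and find
$$\mathcal J=\frac7{32}\,c^{-1-3\varepsilon}+\frac1{64}\,c^{-1-\varepsilon}+O\big(c^{-2+O(\varepsilon)}\big).$$
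This gives the poles in (27). The finite part is the limit of
$$\int_1^Rdc\,\mathcal J-\frac{15}{64}\ln R\qquad(R\to\infty),$$
evaluated at $\varepsilon=0$.

**The average over orientations.** At $\varepsilon=0$ we have $r_i=k_i^2$, so the denominator in (C1) is isotropic. Let $e_1,e_2,e_3$ be the elementary symmetric polynomials of the $r_i$. The quantity $D=4e_2-e_1^2$ is sixteen times the squared area of the momentum triangle. Define
$$Z=\sum_j(p_j+iq_j)^2,\qquad N=\sum_j\frac{(p_j+iq_j)^2}{r_j}.$$
Then (23) reads
$$W=\Big[\frac{e_1}2-\frac18{\rm Re}(Z\bar N)\Big]-\frac12{\rm Re}\,Z+\frac18{\rm Re}(ZN).$$
Under a rotation of the triangle, the three terms are harmonics of order 0, 2 and 4. The angle between two sides satisfies $\cos2\vartheta_{ij}=1-D/2r_ir_j$, and so
$$|Z|^2=e_1^2-3D,\qquad {\rm Re}(Z\bar N)=3e_1-\frac{De_2}{e_3},\qquad |N|^2=9-\frac{De_1}{e_3}.$$
The average over orientations is therefore
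$$\overline{W^2}=\frac1{64}\Big(e_1+\frac{De_2}{e_3}\Big)^2+\frac1{128}(e_1^2-3D)\Big(25-\frac{De_1}{e_3}\Big).\tag{C2}$$

**The integral over shapes.** We fix the scale by $e_1=3$ and put $r_j=1+\sqrt{1-t}\,\cos(\beta+2\pi j/3)$, with $0<t<1$. Then
$$D=3t,\qquad e_2=\tfrac34(3+t),\qquad e_3=\tfrac14\big[1+3t+(1-t)^{3/2}\cos3\beta\big].$$
After integration over orientations, the measure is
$$d^2k_1d^2k_2=\frac{\pi\,dr_1dr_2dr_3}{\sqrt D}=\frac{\pi e_1^2}{3}\,d\ln k\,\frac{dt\,d\beta}{2\sqrt t},$$
where $k$ is the overall scale. According to (10) and (C1), $\int dc\,\mathcal J$ is $1/24\pi^2$ times the coefficient of $d\ln k$ in $\int d^2k_1d^2k_2\,W^2/e_1e_3$. Inserting (C2), we get
$$\int dc\,\mathcal J=\frac3{512}\int\frac{dt}{2\sqrt t}\int\frac{d\beta}{2\pi}\Big[\frac{27-25t}{e_3}+\frac{12t^2}{e_3^2}+\frac{9t^2(3+t)^2}{8e_3^3}\Big].\tag{C3}$$

Put $a=(1+3t)/4$ and $\rho=\sqrt t\,(3+t)/4$. The averages over $\beta$ of $e_3^{-1}$, $e_3^{-2}$ and $e_3^{-3}$ are $1/\rho$, $a/\rho^3$ and $(3a^2-\rho^2)/2\rho^5$. With a temporary cutoff $t>t_0$, (C3) becomes, as $t_0\to0$,
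$$\frac3{512}\int_{t_0}^1dt\Big[\frac{20}t-\frac{88}{3+t}+\frac{768}{(3+t)^2}-\frac{1920}{(3+t)^3}\Big]=\frac{15}{128}\ln\frac1{t_0}-\frac{33}{64}\ln\frac43+\frac{13}{128}.\tag{C4}$$

**The change of cutoff.** It remains to pass from $t>t_0$ to $c<R$. In the limit, the difference comes only from triangles with one soft momentum $k_s$ and two hard momenta $k_h$. Let $\vartheta_s$ and $\vartheta_h$ be their angles with the $p$ axis. In this region
$$t\simeq3\,\frac{k_s^2}{k_h^2}\sin^2(\vartheta_h-\vartheta_s),\qquad c\simeq\frac{k_h|\sin\vartheta_h|}{k_s|\sin\vartheta_s|}.$$
The integral there takes the form $\frac14\int d\ln(k_h/k_s)\,\langle G^2\rangle$, where the average is over both angles and
$$G=\frac{W}{k_h^2}=G_0-\tfrac12\sin2\vartheta_h\sin2\vartheta_s,\qquad G_0=\cos^22\vartheta_h-\cos2\vartheta_h .$$
Since $\langle G^2\rangle=15/16$, this reproduces the coefficient $15/64$ of the logarithm found above.

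Choose $t_0=3/R^2$. The change of cutoff then adds
$$\frac14\Big\langle G^2\ln\Big|\frac{\sin\vartheta_s}{\sin\vartheta_h\,\sin(\vartheta_h-\vartheta_s)}\Big|\Big\rangle=\frac14\Big[\frac{15}{16}\ln2-\frac{109}{192}-\frac1{16}+\frac1{128}\Big].\tag{C5}$$
Here we used $\ln|\sin\vartheta|=-\ln2-\sum_{n\ge1}n^{-1}\cos2n\vartheta$ and
$$G_0^2=\tfrac78-\tfrac32\cos2\vartheta_h+\cos4\vartheta_h-\tfrac12\cos6\vartheta_h+\tfrac18\cos8\vartheta_h .$$
The three rational terms in (C5) come, in order, from $G_0^2$, from the cross term, and from the square of the second term of $G$.

Adding (C4) and (C5), we obtain
$$\int_1^Rdc\,\mathcal J=\frac{15}{64}\ln R-\frac{83}{1536}-\frac{51}{128}\ln\frac43+o(1),$$
which completes (27).
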